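\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\begin{document}

\title{Einstein Manifolds and\\ Weighted K\"ahler--Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of LeBrun's theorem that $\CP_2\#2\overline{\CP}_2$ carries a conformally K\"ahler, Einstein metric which minimizes the Weyl functional among conformally K\"ahler metrics. The metric is obtained by an explicit formula from a weighted K\"ahler--Ricci soliton, and so from a second-order real Monge--Amp\`ere equation. Its minimizing property reduces to the inequality $\ell^4-4\ell+3\geq 0$.
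\end{abstract}

\section{Introduction}

An {\em Einstein metric} is a Riemannian metric whose Ricci tensor is a constant multiple of the metric \cite{besse}. Every del Pezzo surface carries one with positive constant, and in all but two cases it can be taken to be K\"ahler. The exceptions are the blow-ups of $\CP_2$ at one and at two points, whose Einstein metrics are only {\em conformally} K\"ahler. The first of these metrics is explicit and is due to Page. The second was discovered by Chen, LeBrun and Weber \cite{clw}. LeBrun \cite{leb} later reproved its existence in the following sharper form, which is the subject of this article.

\begin{main}\label{A}
The manifold $M=\CP_2\#2\overline{\CP}_2$ admits a K\"ahler metric $g$, of scalar curvature $s>0$, such that $h=s^{-2}g$ is Einstein and
$$\int_M s^2\,d\mu_g\;\leq\;\int_M s_{\tilde g}^2\,d\mu_{\tilde g}$$
for every K\"ahler metric $\tilde g$ on $M$. Consequently, $h$ minimizes the Weyl functional $\int_M|W|^2d\mu$ among all conformally K\"ahler metrics on $M$.
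\end{main}

The proofs in \cite{clw,leb} first select a K\"ahler class and then solve Calabi's fourth-order equation for an extremal metric in that class. They use a continuity method, orbifold compactness and an analysis of bubbles, and \cite{leb} also uses computer algebra. The continuity method can now be traded for the general existence theory of extremal metrics \cite{cls,he}, together with a verification of stability, but that theory rests on deep estimates for the same fourth-order equation. Recently Li and Sun \cite{lisun} recovered the Einstein metric in a different way, by gluing and a degree argument for conical toric Einstein metrics.

Here we never have to solve a fourth-order problem or take a limit of metrics. We start from a toric K\"ahler metric $g_0$ in a multiple of the anticanonical class, satisfying
$$\det\Hess\phi=\frac{(2t^3+1)^3}{t^4}\,e^{-\phi},\qquad\mbox{where}\quad t^2-\frac1t=z .$$
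In this equation $\phi$ is the K\"ahler potential and $z$ is the Hamiltonian of a suitable Killing field $K$. Stretching $g_0$ along $K$ and rescaling, both by explicit factors, gives the metric $g$. One application of the maximum principle shows that $g$ is positive definite. The K\"ahler class is an output of the construction, and an elementary integral over a pentagon shows that it is the minimizing one.

Two substantial results are quoted, as Theorems \ref{soliton} and \ref{chen}. The first is the Wang--Zhu existence theorem for toric solitons \cite{wz}, in its version for an arbitrary weight \cite{bb,hl,ajl}. It takes the place of the K\"ahler--Einstein metric on $\CP_2\#3\overline{\CP}_2$ from which \cite{leb} starts; that metric is the constant-weight instance of the same general theorem. The second is Chen's lower bound for the Calabi energy \cite{chen}, which \cite{leb} also uses. We need it only for competitors $\tilde g$ that are not torus-invariant.

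Several other ingredients are borrowed. The local form of our metrics is LeBrun's ansatz \cite{ansatz}. The reduction of conformally K\"ahler, Einstein metrics to a modified Toda equation goes back to Przanowski and Tod, building on Derdzi\'nski \cite{derd}; see \cite{tod}, and see \cite{liliu} for its use in constructing non-compact examples. The field $K$ is chosen by a minimization modeled on that of Tian and Zhu \cite{tz}. Calabi energies were computed on moment polygons in \cite{don,lebtoric}, and a different convexity argument which singles out the Einstein polygon appears in \cite{lisun}. To our knowledge, the passage from solitons to Einstein metrics and the comparison of K\"ahler classes in \S\ref{ein} are new.

By the uniqueness theorem of \cite{lebuniq}, which we do not use, $h$ is the Chen--LeBrun--Weber metric. The further results of \cite{leb}, on extremal metrics in other classes and on their degeneration, are not reproved here. Two short hand computations are collected in the appendices.

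\section{Extremal K\"ahler Metrics}\label{ext}

Give $M$ the complex structure $J_0$ of the blow-up of $\CP_2$ at two distinct points. This is the toric surface with anticanonical polygon
$$P=\{p\in\RR^2:\ |p_1|\leq1,\ |p_2|\leq1,\ p_1+p_2\geq-1\}.$$
The torus is $T=(\RR/4\pi\ZZ)^2$, and the dense open orbit $M^\circ=\RR^2\times T$ has holomorphic coordinates $x_j+i\theta_j$. On $M^\circ$, a $T$-invariant K\"ahler metric has the form
$$\sum\phi_{jk}\,(dx_j\,dx_k+d\theta_j\,d\theta_k)$$
for a convex function $\phi(x_1,x_2)$. Its moment map is $p=\nabla\phi$, and its K\"ahler form is $\sum dp_j\wedge d\theta_j$. Throughout, $\Delta=\dv\nabla$. The goal of this section is the following result.

\begin{thm}\label{exist}
There are a number $a>0$, a $T$-invariant K\"ahler metric $g$ on $(M,J_0)$, and a smooth function $t>0$ on $M$ with these properties:
\begin{enumerate}
\item[\rm(i)] $t$ is a Hamiltonian for $K=a(\partial_{\theta_1}+\partial_{\theta_2})$, that is, $J_0\nabla t=K$;
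\item[\rm(ii)] $s=6t$ and $\ t\,\Delta t-2|\nabla t|^2=1-t^3$;
\item[\rm(iii)] at the fixed point of $T$ corresponding to a vertex $(p_1,p_2)$ of $P$, one has $t^2-1/t=a(p_1+p_2)$.
\end{enumerate}
\end{thm}

The analytic input is the existence of weighted solitons on toric Fano manifolds, which we state for $M$.

\begin{thm}[\cite{bb,hl,ajl}]\label{soliton}
Let $v$ be a smooth positive function on $P$ with $\int_P p\,v(p)\,dp=0$. Then $(M,J_0)$ has a smooth $T$-invariant K\"ahler metric $g_0$, with moment polygon $P$, whose potential satisfies
\begin{equation}\label{ma}
v(\nabla\phi)\,\det\Hess\phi=e^{-\phi}.
\end{equation}
\end{thm}

The solution on $\RR^2$ is given by \cite[Theorem 1.1]{bb}, and the regularity theory on $M$ is in \cite{hl}. The statement above is the case of \cite[Theorem 3 of the arXiv version]{ajl} in which the base is a point.

To choose the weight, put
$$z=t^2-\frac1t,\qquad A=2t^3+1,\qquad z'=\frac{dz}{dt}=\frac{A}{t^2}.$$
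The map $t\mapsto z$ is a diffeomorphism from $(0,\infty)$ to $\RR$. Given $a\in\RR$, we may therefore regard $t$, $A$ and $z'$ as smooth positive functions on $P$ by setting $z=a(p_1+p_2)$.

\begin{lem}\label{bary}
For some $a>0$, the weight $v=t^4/A^3$ satisfies $\int_Pp\,v\,dp=0$.
\end{lem}

\begin{proof}
Let $\Phi(a)=\int_PA^{-1}dp$. Since $d(A^{-1})/dz=-6v$, we have
$$\Phi'(a)=-6\int_P(p_1+p_2)\,v\,dp .$$
The polygon $P$ is a square of area $4$, centered at $0$, from which a corner of area $\frac12$ lying in $\{p_1+p_2<0\}$ has been removed. At $a=0$ we have $t\equiv1$, so $\Phi(0)=\frac76$ and $\Phi'(0)<0$. As $a\to+\infty$, the bounded integrand $A^{-1}$ tends to $1$ where $p_1+p_2<0$ and to $0$ where $p_1+p_2>0$. Hence $\Phi(a)\to\frac32>\frac76$, and $\Phi$ has a critical point $a>0$. The symmetry $p_1\leftrightarrow p_2$ then gives the claim.
\end{proof}

Fix this $a$, and let $g_0$ be the metric given by Theorem \ref{soliton}, with K\"ahler form $\omega_0$. Composing with its moment map makes $z$, $t$, $A$ and $z'$ smooth functions on $M$, and $z$ is a Hamiltonian for $K$ with respect to $\omega_0$.

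Make the linear change of coordinates of determinant one
$$(x_1,x_2)=(ax,\ ax+y/a),\qquad(\theta_1,\theta_2)=(a\alpha,\ a\alpha+\beta/a).$$
Then $K=\partial_\alpha$, and $d\phi=z\,dx+n\,dy$ for some function $n$. Since $\partial z/\partial x=|K|_0^2>0$ on $M^\circ$, we may use $(t,y)$ as coordinates in place of $(x,y)$. {\em From now on, subscripts $t$ and $y$ denote partial derivatives in the coordinates $(t,y)$.} Set
$$w=x_t=\frac{z'}{|K|_0^2},\qquad m=n_y=\frac{\det\Hess\phi}{|K|_0^2},\qquad\vartheta=d\alpha-x_y\,d\beta .$$
The form $z\,dx+n\,dy$ is closed, so $n_t=-z'x_y$. Completing the square in $\Hess\phi$ now gives
\begin{equation}\label{g0}
g_0=z'w\,dt^2+\frac{z'}{w}\,\vartheta^2+m\,(dy^2+d\beta^2),\qquad
\omega_0=z'\,dt\wedge\vartheta+m\,dy\wedge d\beta ,
\end{equation}
and equation \eqref{ma} becomes
\begin{equation}\label{m}
m=A\,z'w\,e^{-\phi}.
\end{equation}

The new metric is built from the two functions
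$$W=w-\frac2A,\qquad E=A\,e^{-\phi}.$$
The weight was chosen to produce the following identities, which are checked in Appendix \ref{appA}.

\begin{lem}\label{ids}
On $M^\circ$,
\begin{align}
(WE)_t&=m_t/z'=-x_{yy},\label{i1}\\
E_t&=2E/t-z\,WE,\label{i2}\\
E_{tt}+(\log E)_{yy}&=-6t\,WE.\label{i3}
\end{align}
\end{lem}

We need to know that $W>0$. Consider
\begin{equation}\label{q}
q=\frac{WE}{m}=\frac{W}{z'w}=\frac1{z'}-\frac{2|K|_0^2}{A\,z'^2}.
\end{equation}
The last expression shows that $q$ extends smoothly to all of $M$.

\begin{lem}\label{pos}
The function $q$ is positive everywhere on $M$.
\end{lem}

\begin{proof}
Note that $1-z'q=2/(Aw)$. Differentiating this with respect to $y$, and differentiating $WE=qm$ with respect to $t$ and using \eqref{i1}, we obtain
$$w_y=\tfrac12Az'w^2\,q_y,\qquad(WE)_t=\tfrac12Awm\,q_t .$$
By \eqref{i1} again, $(WE)_{tt}+w_{yy}=-x_{yyt}+x_{tyy}=0$. Thus
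$$(Awm\,q_t)_t+(Az'w^2q_y)_y=0 .$$
The volume density of \eqref{g0} is $z'm$, so this says that
$$\dv_{g_0}\big(Aw^2\,\nabla^{g_0}q\big)=0 .$$
Let $Z\neq\varnothing$ be the zero set of $K$. The coefficient $Aw^2=Az'^2/|K|_0^4$ is smooth and positive on $M\setminus Z$, so by continuity the equation holds on all of $M\setminus Z$. On $Z$ we have $q=1/z'>0$. If $\min q\leq0$, the closed set where the minimum is attained would miss $Z$, and would then be open by the strong maximum principle. This is impossible, because $M$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
On $M^\circ$, define
\begin{equation}\label{g}
g=W\,dt^2+W^{-1}\vartheta^2+WE\,(dy^2+d\beta^2),\qquad
\omega=dt\wedge\vartheta+WE\,dy\wedge d\beta .
\end{equation}
Let $K^\flat=g_0(K,\cdot)=|K|_0^2\,\vartheta$. Comparing with \eqref{g0}, and using \eqref{q}, we find
$$g=q\,g_0+\frac{2(1+z'q)}{A\,z'^3\,q}\,K^\flat\otimes K^\flat,\qquad
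\omega=q\,\omega_0+\frac{2}{Az'}\,dt\wedge K^\flat .$$
By Lemma \ref{pos}, these formulas extend $g$ and $\omega$ smoothly and $T$-invariantly to $M$, with $g$ positive definite. The almost-complex structure $J$ defined by $\omega=g(J\cdot,\cdot)$ therefore extends as well. Any identity among these smooth objects can be checked on the dense set $M^\circ$.

First, $d\omega=\big(x_{yy}+(WE)_t\big)\,dt\wedge dy\wedge d\beta=0$ by \eqref{i1}. Next, choose $f(t)$ with $f'=2/A$, and put $X=x-f(t)$. The $(1,0)$-forms of $J$ are spanned by $W\,dt+i\vartheta$ and $dy+i\,d\beta$, and
$$d(X+i\alpha)=(W\,dt+i\vartheta)+x_y\,(dy+i\,d\beta).$$
Hence $X+i\alpha$ and $y+i\beta$ are local holomorphic coordinates for $J$, and $(g,J)$ is K\"ahler. From \eqref{g} we read off $J\nabla t=K$.

In these holomorphic coordinates the volume form is $E\,dX\wedge d\alpha\wedge dy\wedge d\beta$, so $s=-\Delta\log E$. For a function $u(t,y)$, formula \eqref{g} gives
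$$\Delta u=\frac{(Eu_t)_t+u_{yy}}{WE}.$$
Thus \eqref{i3} says that $s=6t$. Since $|\nabla t|^2=1/W$, identity \eqref{i2} says that $\Delta t=2|\nabla t|^2/t-z$. This proves (ii), and (iii) holds by the definition of $t$.

It remains to identify $J$. Let $\Psi_u$ be the flow of $\nabla^{g_0}z$, which on $M^\circ$ translates $x$ by $u$. Define a smooth $T$-equivariant map $F:M\to M$ by
$$F(\xi)=\Psi_{-f(t(\xi))}(\xi).$$
On $M^\circ$ it sends $(x,y,\alpha,\beta)$ to $(X,y,\alpha,\beta)$, so it is holomorphic from $(M,J)$ to $(M,J_0)$. It fixes $Z$ pointwise. On each non-constant flow line, parameterized by $u\in\RR$, it acts by $u\mapsto u-f(t)$. This map has bounded displacement, and its derivative is
$$1-\frac{2|K|_0^2}{Az'}=z'q>0 .$$
So $F$ is bijective, and hence biholomorphic. Transporting $g$ and $t$ by $F$ completes the proof.
\end{proof}

\section{Einstein Metrics}\label{ein}

Let $g$ and $t$ be as in Theorem \ref{exist}. The next argument is a form of Derdzi\'nski's criterion \cite{derd}.

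\begin{prop}\label{einstein}
The metric $t^{-2}g=36\,s^{-2}g$ is Einstein, with scalar curvature $6$.
\end{prop}

\begin{proof}
Let $r$ be the Ricci tensor of $g$. The trace-free Ricci tensor of $t^{-2}g$ is
$$B=r-\frac s4\,g+\frac2t\Big(\Hess t-\frac{\Delta t}{4}\,g\Big).$$
Since $J_0\nabla t$ is a holomorphic Killing field, $B$ is $J_0$-invariant, and Bochner's formula gives $r(\nabla t,\cdot)=-\frac12\,d\Delta t$. By (ii),
$$-2t\,B(\nabla t,\cdot)=d\big(t\Delta t-2|\nabla t|^2\big)+\tfrac12st\,dt=d(1-t^3)+3t^2dt=0 .$$
A trace-free $J_0$-invariant symmetric tensor in real dimension four has eigenvalues $(\lambda,\lambda,-\lambda,-\lambda)$. Hence $B=0$ on the dense set where $\nabla t\neq0$, and so everywhere. The scalar curvature of $t^{-2}g$ is $t^2s+6t\Delta t-12|\nabla t|^2=6$.
\end{proof}

To compare $g$ with other K\"ahler metrics, we use the standard lower bound for the Calabi energy. We state it for $(M,J_0)$, where $T$ is a maximal compact connected group of automorphisms.

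\begin{thm}[Chen \cite{chen}]\label{chen}
Let $\tilde g$ be any K\"ahler metric on $(M,J_0)$, and let $\hat g$ be a $T$-invariant K\"ahler metric in the same class. If $\Pi$ is the $L^2(\hat g)$-orthogonal projection onto the affine functions of the moment map of $\hat g$, then
$$\int_Ms_{\tilde g}^2\,d\mu_{\tilde g}\geq\int_M(\Pi s_{\hat g})^2\,d\mu_{\hat g}.$$
\end{thm}

\begin{prop}\label{min}
Every K\"ahler metric $\tilde g$ on $(M,J_0)$ satisfies $\int s_{\tilde g}^2\,d\mu_{\tilde g}\geq\int s^2\,d\mu_g$.
\end{prop}

\begin{proof}
By (iii), the values of $t$ at the five fixed points are as follows. At the vertex $(1,1)$ it is a number $t_+>1$. At $(1,-1)$ and $(-1,1)$ it is $1$. At $(-1,0)$ and $(0,-1)$ it is a number $t_-<1$ satisfying
\begin{equation}\label{tminus}
t_-^3+a\,t_-=1 .
\end{equation}

Average $\tilde g$ over $T$ to obtain an invariant K\"ahler metric $\hat g$ in the same class. After a translation, its moment polygon is
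$$Q=\{-b_1\leq p_1\leq0,\ \ -b_2\leq p_2\leq0,\ \ p_1+p_2\geq-b_3\},$$
where $\max(b_1,b_2)<b_3<b_1+b_2$. Because $\int s^2d\mu$ is scale invariant, we may assume that $ab_3=t_+-t_-$. The affine function
$$\ell=t_++a(p_1+p_2)$$
then equals $t_+$ at the origin and $t_-$ along the diagonal edge. At the two remaining vertices it takes the values $\ell_j=t_+-ab_j$, $j=1,2$.

Theorem \ref{chen} and the inequality $\int(\Pi s_{\hat g}-6\ell)^2d\mu_{\hat g}\geq0$ give
\begin{equation}\label{lower}
\int_Ms_{\tilde g}^2\,d\mu_{\tilde g}\ \geq\ \int_M\big(12\,s_{\hat g}\,\ell-36\,\ell^2\big)\,d\mu_{\hat g}\ =\ 192\pi^2\,I,
\end{equation}
where
$$I=\int_{\partial Q}\ell\,d\lambda-3\int_Q\ell^2\,dp$$
and $d\lambda$ is lattice length. For the equality in \eqref{lower} we used two standard facts: the moment map pushes $d\mu_{\hat g}$ forward to $16\pi^2dp$, and $\int_Ms_{\hat g}\,\ell\,d\mu_{\hat g}=16\pi^2\int_{\partial Q}\ell\,d\lambda$ for affine $\ell$ \cite[\S3]{don}. Using \eqref{tminus}, Appendix \ref{appB} shows that
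\begin{equation}\label{I}
I=I_0+\frac1{4a^2}\sum_{j=1}^2\big(\ell_j^4-4\ell_j+3\big),
\end{equation}
where $I_0$ depends only on $a$ and $t_\pm$, and not on $\tilde g$. Since
$$\ell^4-4\ell+3=(\ell-1)^2\big((\ell+1)^2+2\big)\geq0,$$
we conclude that $\int s_{\tilde g}^2\,d\mu_{\tilde g}\geq192\pi^2I_0$.

Now take $\tilde g=\hat g=g$. By (i), $t-a(p_1+p_2)$ is constant, where $p$ is the moment map of $g$. The values of $t$ listed above therefore show that $ab_3=t_+-t_-$ already holds, that $\ell=t$, and that $\ell_1=\ell_2=1$. As $s=6\ell$, the inequality in \eqref{lower} is an equality. Hence $\int s^2d\mu_g=192\pi^2I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{einstein} and \ref{min} prove the first assertion for all $\tilde g$ compatible with $J_0$, which is the setting of \cite{leb}.

Other complex structures on the smooth manifold $M$ reduce to this case. Any such structure is rational \cite{fq}, and so, since $b_2=3$, is a one-point blow-up of a Hirzebruch surface. Every Hirzebruch surface has arbitrarily small deformations isomorphic to $\CP_1\times\CP_1$ or to the one-point blow-up of $\CP_2$, and blowing up a general point of either gives $(M,J_0)$. By the Kodaira--Spencer stability theorem \cite{ks}, a K\"ahler metric extends smoothly to nearby fibers of a deformation. Thus every K\"ahler metric on $M$ is a smooth limit of K\"ahler metrics on copies of $(M,J_0)$, and the inequality passes to the limit.

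Finally, a K\"ahler surface has odd $b_+$, so every K\"ahler metric $\tilde g$ on $M$ induces the orientation of signature $-1$. The signature formula and the K\"ahler identity $|W_+|^2=s^2/24$ for the self-dual Weyl curvature give
$$\int_M|W_{\tilde g}|^2\,d\mu_{\tilde g}=12\pi^2+\frac1{12}\int_Ms_{\tilde g}^2\,d\mu_{\tilde g}.$$
The left side is conformally invariant, so $h$ minimizes it among conformally K\"ahler metrics.
\end{proof}

\appendix

\section{Computations on the Open Orbit}\label{appA}

We prove Lemma \ref{ids}. From $d\phi=z\,dx+n\,dy$, $n_y=m$ and $n_t=-z'x_y$, we have
$$\phi_t=zw,\qquad\phi_{yy}=z\,x_{yy}+m,\qquad m_t=-z'x_{yy}.$$
By the definitions and \eqref{m},
$$WE=(Aw-2)\,e^{-\phi},\qquad m=\frac{A^2}{t^2}\,we^{-\phi}=z'\,WE+\frac{2E}{t^2}.$$
Differentiating these with respect to $t$ gives
\begin{align*}
(WE)_t&=A\,(we^{-\phi})_t+(6t^2+2z)\,we^{-\phi},\\
m_t/z'&=A\,(we^{-\phi})_t+(12t^2-2A/t)\,we^{-\phi}.
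\end{align*}
Both coefficients of $we^{-\phi}$ equal $8t^2-2/t$, which proves \eqref{i1}. Next,
$$E_t=(6t^2-zAw)\,e^{-\phi}=(6t^2-2z)\,e^{-\phi}-z\,WE,$$
and $6t^2-2z=2A/t$, which proves \eqref{i2}. Finally, \eqref{i2} and \eqref{i1} respectively yield
\begin{align*}
E_{tt}&=\frac{2E}{t^2}-\Big(\frac{2z}{t}+z'\Big)WE-z\,(WE)_t,\\
(\log E)_{yy}=-\phi_{yy}&=-\frac{2E}{t^2}-z'\,WE+z\,(WE)_t .
\end{align*}
Adding these and using $z'+z/t=3t$ proves \eqref{i3}.

\section{Computations on the Pentagon}\label{appB}

We prove \eqref{I}. Along each of the four edges of $Q$ parallel to an axis, $\ell$ changes at rate $a$. Together these edges form two paths, each running from $\ell=t_-$ to $\ell=t_+$. The diagonal edge has lattice length $b_1+b_2-b_3=(t_++t_--\ell_1-\ell_2)/a$. Hence
$$\int_{\partial Q}\ell\,d\lambda=\frac{t_+^2-t_-^2}{a}+\frac{t_-(t_++t_--\ell_1-\ell_2)}{a}.$$
The pentagon $Q$ is the triangle $\{p_1\leq0,\ p_2\leq0,\ \ell\geq t_-\}$ with two disjoint corner triangles removed. All three are right isosceles triangles with hypotenuse on the line $\ell=t_-$, and at their right angles $\ell$ equals $t_+$, $\ell_1$ and $\ell_2$. Over such a triangle, with $\ell=c$ at the right angle, the integral of $3\ell^2$ is
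$$\frac3{a^2}\int_{t_-}^cu^2(c-u)\,du=\frac{c^4-4t_-^3c+3t_-^4}{4a^2}.$$
Up to terms depending only on $a$ and $t_\pm$, it follows that $I$ equals
$$\frac1{4a^2}\sum_{j=1}^2\Big(\ell_j^4-4\,(t_-^3+a\,t_-)\,\ell_j\Big).$$
By \eqref{tminus}, this is \eqref{I}.

\end{document}
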